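\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tam}{\operatorname{Tam}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Rf}{\mathsf{R}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\lf}{{\bullet}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{A short proof that the Tamari lattices are fractionally Calabi-Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rognerud's theorem that the derived category of the
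Tamari lattice $\Tam_n$ is fractionally Calabi-Yau of dimension
$\big(n(n-1),2n+2\big)$. Erasing a leaf of a binary tree yields $2n$ functors
from $D^b(\Tam_{n-1})$ to $D^b(\Tam_n)$. The Serre functors permute them
cyclically, and the theorem follows by induction on $n$.
\end{abstract}

\section{Introduction}

The \emph{Tamari lattice} $\Tam_n$ orders the binary trees with $n$ inner
vertices by letting the associativity law act in one direction only
(\cite{tamari}). Its representation theory has a hidden cyclic symmetry.
Chapoton found it in the Grothendieck group: he deduced from the anticyclic
structure of the dendriform operad that the order of the Coxeter transformation
divides $2n+2$ (\cite{chapoton_coxeter}). He later conjectured that the Serre
functor $\Se$ of the bounded derived category is itself periodic up to a shift
(\cite{chapoton_derived}). This was proved by Rognerud (\cite{rognerud}).

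\begin{theorem}[Rognerud]\label{main}
Let $\kk$ be a field and let $n\geqslant 0$. On the bounded derived category
$D^b(\Tam_n)$ of the incidence algebra of $\Tam_n$ over $\kk$, there is an
isomorphism of functors
\[ \Se^{2n+2}\cong [n(n-1)]. \]
\end{theorem}

Rognerud's proof follows a family of interval modules under the Serre functor.
It relies on interval-posets, boolean projective resolutions, two bijections
with noncrossing trees, and planar duality. Kleinau (\cite{kleinau}) has
extended the theorem to all Cambrian lattices. His argument, which gives a
second proof for $\Tam_n$, describes such a family through torsion classes and
$2$-cluster tilting objects. Gottesman (\cite{gottesman}) also uses a family of
intervals to treat the lattice of order ideals of a product of two chains.

The purpose of this article is to prove Theorem \ref{main} without any such
family, by comparing $\Tam_n$ with $\Tam_{n-1}$. We need only the definition of
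the Tamari order and projective resolutions of length one. We do not recover the
explicit description of the orbits given in \cite{rognerud,kleinau}.

Section \ref{sec_rep} fixes the notation. In Section \ref{sec_min} we show how
to recognize a functor from its values on the indecomposable projectives.
Section \ref{sec_tam} contains all the combinatorics, which consists in erasing
or inserting one leaf. In Section \ref{sec_serre} we pull back a representation
along the map that erases leaf $i$, and we keep only the trees in which this
leaf is a left child, or only those in which it is a right child. This defines
functors $\Lf_i$ and $\Rf_i$ from $D^b(\Tam_{n-1})$ to $D^b(\Tam_n)$, for which
we prove the following.

\begin{theorem}\label{cycle}
For $n\geqslant 1$ there are isomorphisms of functors
\begin{align}
\Se\,\Lf_i&\cong \Rf_{i+1}\,\Se &&(0\leqslant i<n),\label{A}\\
\Se\,\Rf_i&\cong \Lf_i\,\Se\,[1] &&(0<i<n),\label{B}\\
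\Se^3\,\Rf_n&\cong \Lf_0\,\Se\,[n-1].\label{C}
\end{align}
Here $\Se$ is the Serre functor of $D^b(\Tam_n)$ on the left, and that of
$D^b(\Tam_{n-1})$ on the right.
\end{theorem}

In Section \ref{sec_main} we obtain Theorem \ref{main} by going once around the
cycle $\Lf_0,\Rf_1,\Lf_1,\dots,\Lf_{n-1},\Rf_n,\Lf_0$.

Several ideas come from earlier work, although the proofs below do not depend on
it. Lemma \ref{rigid} adapts the reduction to projective modules of
\cite[Theorem 1.2]{rognerud}, which builds on Herschend and Iyama (\cite{HI}).
The maps that erase or double a leaf, and the sorting of trees by the
orientation of their leaves, appear in Frabetti's work (\cite{frabetti}).
Formula \eqref{step} and Proposition \ref{wrap} lift to derived categories
identities of \cite{chapoton_coxeter}, namely a case of the anticyclic axiom
$\tau(a\circ_i b)=\tau(a)\circ_{i+1}b$ and the formula for $\theta(T/Y)$. Other
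dendriform operations were lifted to functors in \cite{chapoton_functors}.
Kleinau also computes $\Se$ inductively from short exact sequences, inside a
fixed lattice. Finally, the cycle above is analogous to the chains of adjoint
face and degeneracy functors known in type $A$ (\cite{GS,DJW}).

\section{Posets and their derived categories}\label{sec_rep}

We fix a field $\kk$. A \emph{representation} of a finite poset $X$ is a functor
from $X$ to finite dimensional vector spaces or, equivalently, a finite
dimensional right module over the incidence algebra $\kk X$. This algebra has
finite global dimension, so its bounded derived category $D^b(X)$ is equivalent
to the homotopy category of bounded complexes of projectives.

If $U\subseteq X$ is the intersection of an upper set and a lower set, we write
$\kk[U]$ for the representation equal to $\kk$ on $U$ and to $0$ elsewhere, with
identity maps inside $U$. A morphism $\kk[U]\to\kk[U']$ is \emph{canonical} if
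it is the identity at each point of $U\cap U'$. Put
$\up x=\{t\ ;\ x\leqslant t\}$ and $\dn x=\{t\ ;\ t\leqslant x\}$. The
indecomposable projectives and injectives are
\[ P_x=\kk[\up x] \quad\hbox{and}\quad I_x=\kk[\dn x]. \]
The space $\Hom(P_y,P_x)$ is spanned by the inclusion $P_y\subseteq P_x$ if
$x\leqslant y$, and it is zero otherwise. To define a linear functor on
projectives, or a morphism between two such functors, it is therefore enough to
do so on the $P_x$, compatibly with the inclusions. It then extends by
additivity, and termwise to complexes. We use two functors of this kind.

\begin{itemize}
\item The \emph{Nakayama functor} $\nu=-\otimes_{\kk X}(\kk X)^*$ sends $P_x$ to
$I_x$, and $P_y\subseteq P_x$ to the canonical surjection $I_y\to I_x$. Applied
termwise to bounded complexes of projectives, it gives an autoequivalence of
$D^b(X)$, which is the \emph{Serre functor} $\Se$ (\cite[I.4.6]{happel}).
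\item An order-preserving map $f:X\to Y$ gives a functor $f_!:D^b(X)\to D^b(Y)$
that sends $P_x$ to $P_{f(x)}$ and inclusions to inclusions. It is the derived
tensor product with the bimodule $\bigoplus_x P_{f(x)}$.
\end{itemize}

A functor $D^b(X)\to D^b(Y)$ is \emph{standard} if it is the derived tensor
product with a bounded complex of $\kk X$-$\kk Y$-bimodules. The functors $\Se$
and $f_!$, the shifts, and all their composites are standard.

\section{Posets with a least element}\label{sec_min}

\begin{lemma}\label{rigid}
Let $f:X\to Y$ be an order-preserving map of finite posets, where $X$ has a
least element $o$. Let $F:D^b(X)\to D^b(Y)$ be a standard functor. Suppose that,
for every $x\in X$, we have $F(P_x)\cong P_{f(x)}$ and $F$ sends the inclusion
$P_x\subseteq P_o$ to a nonzero morphism. Then $F\cong f_!$.
\end{lemma}
\begin{proof}
Write $F=-\otimes^L_{\kk X}K$. As an object of $D^b(Y)$, the complex $K$ is
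$F(\kk X)\cong\bigoplus_xP_{f(x)}$, so it has homology only in degree $0$. By
truncation, we may assume that $K$ is a bimodule. Then $F$ acts termwise on
complexes of projectives, and it suffices to compare $F$ and $f_!$ on the $P_x$
and their inclusions.

Fix an isomorphism $F(P_o)\cong P_{f(o)}$ and consider the composite
\[ u_x:F(P_x)\longrightarrow F(P_o)\cong P_{f(o)}. \]
It is nonzero and its source is isomorphic to $P_{f(x)}$. Hence it is an
isomorphism onto the submodule $P_{f(x)}$ of $P_{f(o)}$. For $x\leqslant y$ we
have $u_x\circ F(P_y\subseteq P_x)=u_y$, so these isomorphisms carry
$F(P_y\subseteq P_x)$ to the inclusion $P_{f(y)}\subseteq P_{f(x)}$.
\end{proof}

\section{Tamari lattices and insertion of leaves}\label{sec_tam}

A \emph{binary tree} is either a leaf $\lf$ or an ordered pair $(AB)$ of binary
trees. A \emph{subtree} consists of a vertex and all its descendants. The
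elements of $\Tam_n$ are the binary trees with $n+1$ leaves, which we number
$0,\dots,n$ from left to right. A \emph{rotation} $t\to t'$ replaces a subtree
$(AB)C$ by $A(BC)$, and $t\leqslant t'$ means that a sequence of rotations leads
from $t$ to $t'$. The left comb is the least element. The left-right mirror
reverses the order, so the opposite convention, used in \cite{rognerud}, gives
an isomorphic poset.

Let $n\geqslant 1$. Let $\Ls_i\subseteq \Tam_n$ be the set of trees in which
leaf $i$ is a left child, and let $\Rs_i$ be its complement. Thus
$\Ls_0=\Rs_n=\Tam_n$. A rotation $(AB)C\to A(BC)$ changes the side of a leaf
only if this leaf is $B$, which passes from right to left. So $\Ls_i$ is an
upper set and $\Rs_i$ is a lower set.

Let $d_i:\Tam_n\to\Tam_{n-1}$ be the map that \emph{erases} leaf $i$: it
replaces the subtree $(E\lf)$ or $(\lf E)$ formed by this leaf and its sibling
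by $E$. In the other direction, a tree $x\in\Tam_{n-1}$ gives the following
elements of $\Tam_n$.
\begin{itemize}
\item $s_ix$, for $0\leqslant i<n$: replace leaf $i$ by $(\lf\lf)$.
\item $\ell_ix$, for $0\leqslant i<n$: replace the largest subtree $E$ whose
first leaf is $i$ by $(\lf E)$.
\item $r_ix$, for $0<i\leqslant n$: replace the largest subtree $E$ whose last
leaf is $i-1$ by $(E\lf)$.
\end{itemize}
The trees $s_ix$ and $\ell_ix$ lie in $\Ls_i$, the trees $s_{i-1}x$ and $r_ix$
lie in $\Rs_i$, and $d_i$ sends all four to $x$. The mirror exchanges
$\Ls_i,d_i,\ell_i,s_i$ with $\Rs_{n-i},d_{n-i},r_{n-i},s_{n-1-i}$. Every tree of
$\Tam_n$ has a subtree $(\lf\lf)$, so it is of the form $s_ix$.

At the two ends we have $\ell_0x=(\lf x)$ and $r_nx=(x\lf)$. For $0<i<n$, the
tree $x$ has a unique subtree $(AC)$ such that $A$ ends with leaf $i-1$ and $C$
begins with leaf $i$, and $(A\lf)C\to A(\lf C)$ is a rotation from $r_ix$ to
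$\ell_ix$. Consequently,
\begin{equation}\label{cross}
\hbox{the rotations from $\Rs_i$ to $\Ls_i$ are exactly the $r_ix\to\ell_ix$,
for $x\in\Tam_{n-1}$.}
\end{equation}

\begin{lemma}\label{monotone}
The maps $d_i$, $s_i$, $r_i$ and $\ell_i$ are order-preserving.
\end{lemma}
\begin{proof}
Consider a rotation $(AB)C\to A(BC)$ inside a tree. The map $s_i$ turns it into
a rotation. So does $d_i$, unless the erased leaf is $A$, $B$ or $C$, in which
case the two trees become equal.

If leaf $i-1$ is the last leaf of $B$, the images under $r_i$ are joined by two
rotations,
\[ ((AB)\lf)C\to(A(B\lf))C\to A((B\lf)C). \]
Otherwise, the largest subtree ending with leaf $i-1$ has the same leaves before
and after the rotation. It lies within $A$, $B$ or $C$, or contains the rotated
subtree, or is disjoint from it. In each case $r_i$ turns the rotation into a
rotation. The case of $\ell_i$ follows by the mirror symmetry.
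\end{proof}

\begin{lemma}\label{sets}
Let $x\in\Tam_{n-1}$.
\begin{enumerate}
\item For $0\leqslant i<n$,
\[ \Ls_i\cap d_i^{-1}(\up x)=\up s_ix,\qquad
   \Rs_{i+1}\cap d_{i+1}^{-1}(\dn x)=\dn s_ix. \]
\item For $0<i<n$,
\[ \Rs_i\cap d_i^{-1}(\up x)=\up r_ix\setminus\up\ell_ix,\qquad
   \Ls_i\cap d_i^{-1}(\dn x)=\dn\ell_ix\setminus\dn r_ix. \]
\item $d_n^{-1}(\up x)=\up r_nx$ and $d_0^{-1}(\dn x)=\dn\ell_0x$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each item the mirror exchanges the two families of equalities, so it is
enough to prove one of them.

Let $t\in\Rs_i$ and $y=d_it$. The subtrees of $y$ whose last leaf is $i-1$ form
a chain $\lf=E_0,E_1,\dots,E_m$ with $E_{k+1}=(B_kE_k)$. Let $t_k$ be obtained
from $y$ by replacing $E_k$ by $(E_k\lf)$. Then $t$ is one of the $t_k$, and
$(B_kE_k)\lf\to B_k(E_k\lf)$ is a rotation from $t_{k+1}$ to $t_k$. As
$t_m=r_iy$ and $t_0=s_{i-1}y$, we get
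\[ r_id_it\leqslant t\leqslant s_{i-1}d_it. \]
Since $d_ir_i=d_is_{i-1}=\mathrm{id}$, Lemma \ref{monotone} now shows that, for
$t\in\Rs_i$,
\[ x\leqslant d_it\iff r_ix\leqslant t \qquad\hbox{and}\qquad
   d_it\leqslant x\iff t\leqslant s_{i-1}x. \]
The second equivalence proves 1, because $\dn s_{i-1}x\subseteq\Rs_i$. The first
says that $\Rs_i\cap d_i^{-1}(\up x)=\up r_ix\setminus\Ls_i$, which proves 3
when $i=n$.

For 2, it remains to check that $\up r_ix\cap\Ls_i=\up\ell_ix$ when $0<i<n$. The
inclusion $\supseteq$ holds because $r_ix\leqslant\ell_ix\in\Ls_i$. Conversely,
let $r_ix\leqslant t$ with $t\in\Ls_i$. By \eqref{cross}, a sequence of
rotations from $r_ix$ to $t$ contains a step $r_iz\to\ell_iz$. Applying $d_i$ to
$r_ix\leqslant r_iz$ gives $x\leqslant z$, whence
$\ell_ix\leqslant\ell_iz\leqslant t$.
\end{proof}

\section{Serre functor and leaf functors}\label{sec_serre}

Let $n\geqslant1$. For a representation $M$ of $\Tam_{n-1}$, we define two
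representations of $\Tam_n$ by
\[
(\Lf_iM)(t)=\begin{cases}M(d_it)&\hbox{if }t\in\Ls_i,\\0&\hbox{otherwise,}\end{cases}
\qquad
(\Rf_iM)(t)=\begin{cases}M(d_it)&\hbox{if }t\in\Rs_i,\\0&\hbox{otherwise.}\end{cases}
\]
The structure maps are those of $M$ inside the upper set $\Ls_i$, respectively
inside the lower set $\Rs_i$. The functors $\Lf_i$ and $\Rf_i$ are exact, so
they induce functors $D^b(\Tam_{n-1})\to D^b(\Tam_n)$ that act termwise on all
complexes.

We have $\Lf_i\kk[U]=\kk[\Ls_i\cap d_i^{-1}U]$ and
$\Rf_i\kk[U]=\kk[\Rs_i\cap d_i^{-1}U]$. Items 1 and 3 of Lemma \ref{sets}
therefore read
\begin{equation}\label{values}
\Lf_iP_x=P_{s_ix},\quad \Rf_{i+1}I_x=I_{s_ix},\quad
\Rf_nP_x=P_{r_nx},\quad \Lf_0I_x=I_{\ell_0x},
\end{equation}
and item 2 gives, for $0<i<n$, exact sequences of canonical morphisms
\begin{equation}\label{ses}
\begin{gathered}
0\to P_{\ell_ix}\to P_{r_ix}\to\Rf_iP_x\to0,\\
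0\to\Lf_iI_x\to I_{\ell_ix}\to I_{r_ix}\to0.
\end{gathered}
\end{equation}
Both \eqref{values} and \eqref{ses} are natural in $x$. Indeed, a relation
$x\leqslant y$ induces the canonical morphism on every term, and each sequence
is the functorial decomposition of its middle term into the part on $\Ls_i$ and
the part on $\Rs_i$.

\begin{proposition}\label{steps}
The isomorphisms \eqref{A} and \eqref{B} hold. Moreover, $\Rf_n\cong(r_n)_!$ and
$\Se\,(\ell_0)_!\cong\Lf_0\,\Se$.
\end{proposition}
\begin{proof}
Let $Q$ be a bounded complex of projective representations of $\Tam_{n-1}$. By
\eqref{values}, there are natural isomorphisms of complexes
\begin{align*}
\Lf_iQ&\cong(s_i)_!Q, & \Rf_{i+1}\nu Q&\cong\nu(s_i)_!Q,\\
\Rf_nQ&\cong(r_n)_!Q, & \Lf_0\nu Q&\cong\nu(\ell_0)_!Q.
\end{align*}
The first line gives \eqref{A} and the second gives the last two claims. By
\eqref{ses}, there are natural exact sequences of complexes
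\begin{gather*}
0\to(\ell_i)_!Q\xrightarrow{\ \alpha\ }(r_i)_!Q\to\Rf_iQ\to0,\\
0\to\Lf_i\nu Q\to\nu(\ell_i)_!Q\xrightarrow{\ \nu\alpha\ }\nu(r_i)_!Q\to0.
\end{gather*}
By the first, $\Cone(\alpha)$ is a bounded complex of projectives
quasi-isomorphic to $\Rf_iQ$. By the second,
$\Se\Rf_iQ\cong\Cone(\nu\alpha)\cong\Lf_i\nu Q[1]$. This is \eqref{B}.
\end{proof}

Combining \eqref{A} and \eqref{B}, we obtain
\begin{equation}\label{step}
\Se^2\,\Lf_i\cong\Lf_{i+1}\,\Se^2\,[1]\qquad(0\leqslant i\leqslant n-2).
\end{equation}
This formula is also what closes the cycle.

\begin{proposition}\label{wrap}
For $n\geqslant1$, we have $\Se^2\,(r_n)_!\cong(\ell_0)_!\,[n-1]$.
\end{proposition}
\begin{proof}
We first show by induction on $n$ that
$\Se^2P_{(x\lf)}\cong P_{(\lf x)}[n-1]$ for all $x\in\Tam_{n-1}$. This is clear
for $n=1$, since $\Tam_1$ is a point. For $n\geqslant2$, write $x=s_iy$ with
$y\in\Tam_{n-2}$ and $0\leqslant i\leqslant n-2$. Then $(x\lf)=s_i(y\lf)$ and
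$(\lf x)=s_{i+1}(\lf y)$. By \eqref{values}, \eqref{step} and the induction
hypothesis,
\[
\Se^2P_{(x\lf)}=\Se^2\Lf_iP_{(y\lf)}\cong\Lf_{i+1}\Se^2P_{(y\lf)}[1]
\cong\Lf_{i+1}P_{(\lf y)}[n-1]=P_{(\lf x)}[n-1].
\]
So the standard functor $F=\Se^2(r_n)_![1-n]$ sends $P_x$ to $P_{\ell_0x}$. It
sends inclusions to nonzero morphisms, because $(r_n)_!$ does and $\Se$ is an
equivalence. Lemma \ref{rigid} gives $F\cong(\ell_0)_!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycle}]
Only \eqref{C} remains. By Propositions \ref{steps} and \ref{wrap},
\[ \Se^3\Rf_n\cong\Se^3(r_n)_!\cong\Se\,(\ell_0)_![n-1]\cong\Lf_0\,\Se\,[n-1].
\qedhere \]
\end{proof}

\section{The Serre functor is periodic up to a shift}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$. The poset $\Tam_0$ is a point, so its Serre functor is
the identity. Let $n\geqslant1$. By \eqref{A} and \eqref{C}, we have
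$\Se^4\Lf_{n-1}\cong\Lf_0\Se^2[n-1]$. Together with \eqref{step} this gives, for
$0\leqslant i<n$,
\begin{align*}
\Se^{2n+2}\,\Lf_i&\cong\Se^{2i+4}\,\Lf_{n-1}\,\Se^{2(n-1-i)}\,[n-1-i]\\
&\cong\Se^{2i}\,\Lf_0\,\Se^{2(n-i)}\,[2n-2-i]\\
&\cong\Lf_i\,\Se^{2n}\,[2n-2].
\end{align*}
By induction, $\Se^{2n}\cong[(n-1)(n-2)]$ on $D^b(\Tam_{n-1})$. Since
$(n-1)(n-2)+2n-2=n(n-1)$, we get
\[ \Se^{2n+2}\,\Lf_i\cong\Lf_i\,[n(n-1)]. \]
Every $t\in\Tam_n$ is of the form $s_ix$, and then $P_t=\Lf_iP_x$ by
\eqref{values}. Hence the standard equivalence $F=\Se^{2n+2}[-n(n-1)]$ satisfies
$F(P_t)\cong P_t$ for all $t$. By Lemma \ref{rigid}, applied to the identity map
of $\Tam_n$, the functor $F$ is isomorphic to the identity.
\end{proof}

\begin{example}
The lattice $\Tam_3$ is the pentagon formed by two chains $a<b<c<e$ and $a<d<e$.
Writing each $\kk[U]$ as the list of the elements of $U$, the successive images
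of $P_a$ under $\Se$ are
\[
abcde\mapsto a\mapsto ce[2]\mapsto abc[2]\mapsto d[3]\mapsto bce[4]\mapsto
ab[4]\mapsto e[6]\mapsto abcde[6].
\]
The first six objects come from $\Lf_0,\Rf_1,\Lf_1,\Rf_2,\Lf_2,\Rf_3$, in this
order, and the last three arrows are an instance of \eqref{C}.
\end{example}

\end{document}
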